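\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\ang}[1]{\langle{#1}\rangle}

\title{Massey vanishing by lifting cocycles modulo $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime and let $G$ be a profinite group with a continuous character $\theta\colon G\to\Z_p^\times$. Merkurjev and Scavia proved that, if $(G,\theta)$ satisfies formal Hilbert 90, then all defined triple Massey products of mod $p$ characters of $G$ vanish, and so do all defined mod $2$ products $\ang{\chi_1,\chi_2,\chi_3,\chi_1}$. We give short direct proofs of both theorems, which need the hypothesis only modulo $p^2$. The required defining systems are obtained by lifting a few $1$-cocycles modulo $p^2$, forming a linear combination, and dividing by $p$.
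\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $G$ be a profinite group. To characters $\chi_1,\dots,\chi_n\in H^1(G,\F_p)$ one attaches their Massey product $\ang{\chi_1,\dots,\chi_n}\subset H^2(G,\F_p)$. It is called \emph{defined} when it is non-empty, and it \emph{vanishes} when it contains $0$. Following work of Hopkins--Wickelgren \cite{HW}, Min\'a\v{c}--T\^an \cite{MT17} conjectured that, for $n\geq3$, every defined Massey product of an absolute Galois group vanishes.

For $n=3$ this is a theorem of Matzri, Efrat--Matzri and Min\'a\v{c}--T\^an \cite{Mat,EM,MT17,MT16}. It also holds for number fields, by Harpaz--Wittenberg \cite{HaW}, and for $n=4$ and $p=2$, by Merkurjev--Scavia \cite{MS4}. A recent preprint of Min\'a\v{c}--T\^an--Tho \cite{MTT} gives counterexamples of the form $\ang{\chi_1,\chi_2,\chi_3,\chi_1}$ for all odd $p$.

Merkurjev and Scavia \cite{MS} showed that the case $n=3$ depends only on a formal property of absolute Galois groups. A \emph{$p$-oriented profinite group} is a pair $(G,\theta)$, where $\theta\colon G\to\Z_p^\times$ is a continuous homomorphism. Let $\Z/p^m\Z(1)$ denote $\Z/p^m\Z$ with $G$ acting through $\theta$. The pair \emph{satisfies formal Hilbert 90} if
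\begin{equation}\label{reduction}
H^1(H,\Z/p^m\Z(1))\to H^1(H,\Z/p\Z(1))
\end{equation}
is onto for each open subgroup $H\subset G$ and each $m\geq1$. If this is required only for $m=2$, we say that it \emph{satisfies formal Hilbert 90 modulo $p^2$}; in the language of De Clercq--Florence \cite[\S4]{DCF}, the pair is $(1,1)$-cyclotomic.

The purpose of this paper is to give a simple proof of the main theorem of Merkurjev and Scavia \cite[Theorem 1.3]{MS}. The proof works under the weaker of the two hypotheses.

\begin{thm}\label{triple}
Let $p$ be any prime, and suppose that the $p$-oriented profinite group $(G,\theta)$ satisfies formal Hilbert 90 modulo $p^2$. For $\chi_1,\chi_2,\chi_3\in H^1(G,\F_p)$, the following conditions are equivalent:
\begin{enumerate}
\item the classes $\chi_1\cup\chi_2$ and $\chi_2\cup\chi_3$ are zero in $H^2(G,\F_p)$;
\item $\ang{\chi_1,\chi_2,\chi_3}$ is defined;
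\item $\ang{\chi_1,\chi_2,\chi_3}$ vanishes.
\end{enumerate}
\end{thm}

The same method gives their second vanishing theorem \cite[Theorem 1.4]{MS}, which they had first proved for fields in \cite{MSdeg}.

\begin{thm}\label{fourfold}
Suppose that the $2$-oriented profinite group $(G,\theta)$ satisfies formal Hilbert 90 modulo $4$. Then every defined Massey product $\ang{\chi_1,\chi_2,\chi_3,\chi_1}$, with $\chi_1,\chi_2,\chi_3\in H^1(G,\F_2)$, vanishes.
\end{thm}

The proof of Theorem \ref{triple} in \cite{MS} uses \eqref{reduction} for all $H$ and $m$ to build a divisible $G$-module, called a Hilbert 90 module, which imitates the multiplicative group of a separable closure. From it, the exactness of
\begin{equation}\label{four-term}
H^1(\on{Ker}\chi,\F_p)\xrightarrow{\on{Cor}}H^1(G,\F_p)\xrightarrow{\cup\chi}H^2(G,\F_p)\xrightarrow{\on{Res}}H^2(\on{Ker}\chi,\F_p)
\end{equation}
is deduced. Heisenberg representations are then described by means of norms, and the value of a defining system is corrected to zero by a computation similar to that of \cite{EM}. For odd $p$, Lam--Liu--Sharifi--Wake--Wang \cite[Theorem C]{LLSWW} give another route to triple Massey vanishing. It takes as a hypothesis the exactness of \eqref{four-term} at $H^1(G,\F_p)$, and it does not extend to $p=2$.

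We need neither Hilbert 90 modules nor \eqref{four-term}. Let $G$ act on the plane $\F_p^2$ by translations through $(\chi_1,-\chi_3)$. To prove (3), it is enough to find a $1$-cocycle, with values in the functions on this plane, of the form
\[\chi_2\cdot st+(\text{an affine function of }s,t).\]
Condition (1) gives cocycles with values in the affine functions of $s$, of $t$, and of $s+t$. We lift them modulo $p^2$ and write down the desired cocycle in terms of the lifts. Zero or linearly dependent characters need no separate treatment. Besides the formal properties of cup products, the only tools are Shapiro's lemma and restriction--corestriction.

Several ingredients come from earlier work. The lifting of cocycles with values in permutation modules (Lemma \ref{lift}) is used by De Clercq--Florence \cite[\S5]{DCF}. The encoding of defining systems by abelian cocycles is taken from \cite{LLSWW}, where quotients of group rings appear in place of polynomial functions. So is the idea, for odd $p$, of combining the two outer characters and their sum; the corresponding three subgroups also occur in \cite{EM,MS}. The division by $p$ in \eqref{v} is the cocycle form of a familiar computation in Kummer theory; compare \cite[Lemma 4.1]{MTT}. The reduction of Theorem \ref{fourfold} to a statement about cup products follows \cite{GMT} and \cite[\S7]{MS}. What we add is the direct passage from lifts modulo $p^2$ to defining systems, given by formulas \eqref{omega-two}, \eqref{omega-odd} and \eqref{zeta}.

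The paper is organized as follows. Section \ref{prelim} contains two elementary lemmas. Theorem \ref{triple} is proved in Section \ref{sec-triple} and Theorem \ref{fourfold} in Section \ref{sec-fourfold}. In Section \ref{sec-example} we show that the lift along $s+t$ cannot be avoided.

\subsection*{Notation}
Cochains are continuous and inhomogeneous, and $C^i(G,A)\supset Z^i(G,A)$ are the groups of cochains and cocycles with values in a discrete $G$-module $A$. The value of a $1$-cochain $f$ at $g\in G$ is written $f_g$ or, for scalar cochains, $f(g)$. Thus
\[(\partial f)(g,h)=f_g+gf_h-f_{gh},\qquad (f\cup f')(g,h)=f_g\cdot gf'_h.\]
The action on $\F_p$ is trivial, and a \emph{character} is an element of $Z^1(G,\F_p)=H^1(G,\F_p)$.

A \emph{$G$-set} is a finite set $X$ with a continuous right action of $G$. We let $A^X$ be the $G$-module of functions $\phi\colon X\to A$, with $(g\phi)(x)=g(\phi(xg))$. Pullback along a map of $G$-sets and summation over its fibers are homomorphisms of $G$-modules, so they send cocycles to cocycles. In formulas for cochains with values in $A^X$ we often omit the group variable: for example, $f(s)=bs+c$ means $f_g(s)=b_gs+c_g$ for all $g\in G$.

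\section{Cocycles with values in functions}\label{prelim}

\subsection{Lifting and dividing}
Let $(G,\theta)$ be a $p$-oriented profinite group, and let $T$ be the group $\Z/p^2\Z$ with $G$ acting through $\theta^{1-p}$. Since $\theta^{1-p}\equiv1\pmod p$, both $T/pT$ and $pT$ are the trivial module $\F_p$. Hence, if $X$ is a $G$-set and $F\in Z^1(G,T^X)$ is zero modulo $p$, we may divide it by $p$ and obtain a cocycle
\[\tfrac1pF\in Z^1(G,\F_p^X).\]

\begin{lemma}\label{lift}
If $(G,\theta)$ satisfies formal Hilbert 90 modulo $p^2$, then for every $G$-set $X$ the reduction map $Z^1(G,T^X)\to Z^1(G,\F_p^X)$ is surjective.
\end{lemma}

\begin{proof}
Let $G'=\theta^{-1}(1+p\Z_p)$. On $G'$ we have $\theta^p\equiv1\pmod{p^2}$, so $T=\Z/p^2\Z(1)$ as $G'$-modules. By Shapiro's lemma, $H^1(G',T^X)\to H^1(G',\F_p^X)$ is a product of maps \eqref{reduction} with $m=2$, one for each $G'$-orbit in $X$. It is therefore surjective. Corestriction commutes with reduction, and it maps $H^1(G',\F_p^X)$ onto $H^1(G,\F_p^X)$ because $[G:G']$ is prime to $p$. Thus $H^1(G,T^X)\to H^1(G,\F_p^X)$ is surjective. Finally, coboundaries lift because $T^X\to\F_p^X$ is surjective.
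\end{proof}

\subsection{Massey products}
Let $\chi_1,\dots,\chi_n$ be characters, where $n\geq3$. Given cochains $u_{ij}\in C^1(G,\F_p)$, for $1\leq i<j\leq n+1$, with $u_{i,i+1}=\chi_i$, put
\[E_{ij}=\partial u_{ij}+\sum_{i<l<j}u_{il}\cup u_{lj}.\]
We use the sign conventions of \cite[\S5]{MS}. The product $\ang{\chi_1,\dots,\chi_n}$ consists of the classes of the cocycles $-E_{1,n+1}$, for all choices of the $u_{ij}$ such that $E_{ij}=0$ whenever $(i,j)\neq(1,n+1)$. Thus it is defined if and only if such a choice exists, and it vanishes if and only if one can make all the $E_{ij}$ zero.

For a character $a$, let $X(a)$ be the set $\F_p$ with the action $sg=s+a_g$. Let $d$ be a second character, and write $(s,t)$ for the coordinates on $X(a)\times X(-d)$. The functions $st,t,s,1$ are linearly independent, and every $1$-cochain $\Omega$ with values in their span can be written uniquely as
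\begin{equation}\label{coordinates}
\Omega_g(s,t)=(\alpha_gs+\beta_g)(t-d_g)+\gamma_gs+\delta_g,\qquad \alpha,\beta,\gamma,\delta\in C^1(G,\F_p).
\end{equation}
We then write $\Omega=[\alpha,\beta,\gamma,\delta]$. Note that $\alpha$ is the coefficient of $st$.

\begin{lemma}\label{dictionary}
Let $\Omega=[\alpha,\beta,\gamma,\delta]$, let $g,h\in G$, and put $t'=t-d_{gh}$. With all $2$-cochains evaluated at $(g,h)$, we have
\[\partial\Omega=(\partial\alpha)st'+(\partial\beta+a\cup\alpha)t'+(\partial\gamma+\alpha\cup d)s+(\partial\delta+a\cup\gamma+\beta\cup d).\]
\end{lemma}

\begin{proof}
Subtract the third of the following identities from the sum of the first two:
\begin{align*}
\Omega_g(s,t)&=(\alpha_gs+\beta_g)(t'+d_h)+\gamma_gs+\delta_g,\\
(g\Omega_h)(s,t)&=(\alpha_h(s+a_g)+\beta_h)t'+\gamma_h(s+a_g)+\delta_h,\\
\Omega_{gh}(s,t)&=(\alpha_{gh}s+\beta_{gh})t'+\gamma_{gh}s+\delta_{gh}.\qedhere
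\end{align*}
\end{proof}

\section{Proof of Theorem \ref{triple}}\label{sec-triple}

\begin{proof}[Proof of Theorem \ref{triple}]
The equations $E_{13}=E_{24}=0$ can be solved exactly when (1) holds. So (1) and (2) are equivalent, and (3) implies both. Assume (1), and put
\[b=\chi_2,\qquad a_1=\chi_1,\qquad a_2=-\chi_3,\qquad a_3=a_1+a_2,\qquad X_i=X(a_i).\]
It suffices to find a cocycle $\Omega\in Z^1(G,\F_p^{X_1\times X_2})$ of the form
\begin{equation}\label{goal}
\Omega(s,t)=b\,st+(\text{an affine function of }s,t).
\end{equation}
Indeed, write $\Omega=[\chi_2,u_{13},u_{24},u_{14}]$, with $a=\chi_1$ and $d=\chi_3$ in \eqref{coordinates}. Then Lemma \ref{dictionary} gives $E_{13}=E_{24}=E_{14}=0$, which is (3).

By (1) and graded commutativity, there are $c_1,c_2\in C^1(G,\F_p)$ with $\partial c_i=-a_i\cup b$. The same equation holds for $i=3$ if we put $c_3=c_1+c_2$. Define $f_i\in C^1(G,\F_p^{X_i})$ by
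\[f_i(s)=bs+c_i\qquad(i=1,2,3).\]
We have $\partial f_i=a_i\cup b+\partial c_i=0$. By Lemma \ref{lift}, we may lift $f_i$ to $F_i\in Z^1(G,T^{X_i})$. The maps sending $(s,t)\in X_1\times X_2$ to $s\in X_1$, to $t\in X_2$ and to $s+t\in X_3$ are equivariant, so cocycles may be pulled back along them.

\smallskip
\emph{Suppose that $p=2$.} Since $f_1(s)+f_2(t)-f_3(s+t)=0$, we have a cocycle
\begin{equation}\label{omega-two}
\Omega(s,t)=\tfrac12\bigl(F_1(s)+F_2(t)-F_3(s+t)\bigr).
\end{equation}
Every function $\F_2^2\to\F_2$ is a linear combination of $st,t,s,1$, and its coefficient of $st$ is the sum of its four values. As $(s,t)$ runs over $\F_2^2$, each of $s$, $t$ and $s+t$ runs twice over $\F_2$. The coefficient of $st$ in $\Omega$ is therefore
\[\sum_{s\in\F_2}\bigl(f_1(s)+f_2(s)-f_3(s)\bigr)=b+b-b=b.\]
This proves \eqref{goal}.

\smallskip
\emph{Suppose that $p$ is odd.} By Lemma \ref{lift} for a one-point set, $b$ lifts to $B\in Z^1(G,T)$. The difference operator $(\Delta\phi)(s)=\phi(s+1)-\phi(s)$ on functions on $X_i$ commutes with $G$. Since $\Delta f_i=b$, we have cocycles
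\begin{equation}\label{v}
v_i=\tfrac1p(\Delta F_i-B)\in Z^1(G,\F_p^{X_i}).
\end{equation}
The values of $\Delta F_i$ sum to zero, so $\sum_{s\in\F_p}v_i(s)=-b$. Every function $\F_p\to\F_p$ is a polynomial of degree at most $p-1$. Its coefficient of $s^{p-1}$ is minus the sum of its values, because $\sum_ss^k$ is $0$ for $0\leq k<p-1$ and $-1$ for $k=p-1$. Thus $v_i(s)=bs^{p-1}+(\text{lower terms})$. As $(p-1)!=-1$ in $\F_p$, the cocycle $q_i=\Delta^{p-3}v_i$ satisfies
\[q_i(s)=-\tfrac12bs^2+(\text{an affine function of }s).\]
Hence the cocycle
\begin{equation}\label{omega-odd}
\Omega(s,t)=q_1(s)+q_2(t)-q_3(s+t)
\end{equation}
has the form \eqref{goal}.
\end{proof}

\begin{rmk}
The two cases are instances of one formula. Regard $F_i$ as a periodic function of $s\in\Z$, and put $K_i(s)=\Delta^{p-2}(F_i(s)-sB)$, where $B$ is a cocycle lifting $b$. Then $\Omega(s,t)=\frac1p(K_1(s)+K_2(t)-K_3(s+t))$ for every prime $p$.
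\end{rmk}

\begin{rmk}\label{four-subgroups}
Suppose that $\theta\equiv1\pmod p$, as is automatic for $p=2$. Then the proof uses the surjectivity of \eqref{reduction} only for $m=2$ and for the subgroups $\on{Ker}\chi_1$, $\on{Ker}\chi_3$, $\on{Ker}(\chi_1-\chi_3)$ and, when $p$ is odd, $G$.
\end{rmk}

\section{Proof of Theorem \ref{fourfold}}\label{sec-fourfold}

In this section $p=2$, and $(G,\theta)$ satisfies formal Hilbert 90 modulo $4$. We identify $\F_2$ with the constant functions on any non-empty $G$-set. The next statement replaces \cite[Proposition 7.3]{MS}. For $a=0$ and $G$ the absolute Galois group of a field of characteristic not $2$, it is the classical common slot lemma for quaternion algebras.

\begin{prop}\label{slot}
Let $a$ be a character, let $X=X(a)$, and let $\varphi,\psi\in Z^1(G,\F_2^X)$. If the class of $\varphi\cup\psi$ lies in the image of $H^2(G,\F_2)\to H^2(G,\F_2^X)$, then there is a character $z$ such that $\varphi\cup(\psi+z)=0$ in $H^2(G,\F_2^X)$.
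\end{prop}

\begin{proof}
Since $\varphi$ is a cocycle, the rule $(s,r)g=(sg,r+\varphi_g(s))$ makes $Y=X\times\F_2$ a $G$-set. Every $\xi\in C^1(G,\F_2^Y)$ can be written as $\xi(s,r)=\lambda(s)r+\mu(s)$ with $\lambda,\mu\in C^1(G,\F_2^X)$, and then
\begin{equation}\label{square}
\lambda(s)=\xi(s,0)+\xi(s,1),\qquad \partial\xi=(\partial\lambda)r+\partial\mu+\varphi\cup\lambda.
\end{equation}
By hypothesis, there is such a $\xi$ for which $\lambda=\psi$ and $\partial\xi$ takes values in the constant functions. By \eqref{square}, it suffices to find a \emph{cocycle} $\zeta\in Z^1(G,\F_2^Y)$ and a character $z$ with $\zeta(s,0)+\zeta(s,1)=\psi(s)+z$.

Think of $Y$ as the vertex set of a square whose diagonals are the fibers of $Y\to X$. The four sides $\{(0,r),(1,r')\}$ form a $G$-set $S$. For $e\in S$, put $f(e)=\sum_{y\in e}\xi(y)$. Summation over the two ends of a side kills constant functions, so $f\in Z^1(G,\F_2^S)$. Let $\psi'$ be the cocycle $\psi'(s)=\psi(s+1)$. The neighbors of $(s,r)$ are $(s+1,0)$ and $(s+1,1)$, so
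\[\sum_{e\ni(s,r)}f(e)=\psi'(s),\qquad \sum_{e\in S}f(e)=0.\]
By Lemma \ref{lift}, we may lift $f$ to $F\in Z^1(G,T^S)$ and $\psi'$ to $\Psi\in Z^1(G,T^X)$. We obtain a cocycle $\zeta$ and a character $w$ by setting
\begin{equation}\label{zeta}
\zeta(s,r)=\frac12\Bigl(\sum_{e\ni(s,r)}F(e)-\Psi(s)\Bigr),\qquad w=\frac12\sum_{e\in S}F(e).
\end{equation}
Each side contains exactly one of $(s,0)$ and $(s,1)$. Therefore
\[\zeta(s,0)+\zeta(s,1)=w+\psi'(s)=\psi(s)+z,\]
where $z$ is the character $w+\psi(0)+\psi(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourfold}]
Choose cochains $u_{ij}$ for $\ang{\chi_1,\chi_2,\chi_3,\chi_1}$ such that $E_{ij}=0$ for $(i,j)\neq(1,5)$. Let $X=X(\chi_1)$, and take $a=d=\chi_1$ in Lemma \ref{dictionary}. Put $\Omega=[u_{24},u_{14},u_{25},u_{15}]$ and
\[\varphi_g(s)=\chi_2(g)s+u_{13}(g),\qquad \psi_g(t)=\chi_3(g)(t-\chi_1(g))+u_{35}(g).\]
Since $E_{13}=E_{35}=0$, the lemma applied to $[0,0,\chi_2,u_{13}]$ and $[0,\chi_3,0,u_{35}]$ shows that $\varphi,\psi\in Z^1(G,\F_2^X)$. Let $\varphi\times\psi\in Z^2(G,\F_2^{X\times X})$ be the cup product of their pullbacks along the first and the second projection. Its value at $(g,h)$ is
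\[(\chi_2(g)s+u_{13}(g))(\chi_3(h)t'+u_{35}(h)).\]
Adding this to the formula of Lemma \ref{dictionary}, we get
\begin{equation}\label{block}
\partial\Omega+\varphi\times\psi=E_{24}st'+E_{14}t'+E_{25}s+E_{15}.
\end{equation}
This identity is valid whatever the four entries of $\Omega$ are. For our choice, its right-hand side is $E_{15}\in Z^2(G,\F_2)$.

The $G$-set $X\times X$ is the disjoint union of two copies of $X$, given by $t=s$ and $t=s+1$. On these, $\varphi\times\psi$ restricts to $\varphi\cup\psi$ and $\varphi\cup\psi'$, where $\psi'(s)=\psi(s+1)$. By \eqref{block}, both are cohomologous to $E_{15}$. Proposition \ref{slot} now gives a character $z$ such that
\[\varphi\cup(\psi'+z)=\varphi\cup(\psi+z)=0\qquad\text{in }H^2(G,\F_2^X).\]
Hence $\varphi\times(\psi+z)=\partial\Omega'$ for some $\Omega'\in C^1(G,\F_2^{X\times X})$. Because $st,t,s,1$ span $\F_2^{X\times X}$, the cochain $\Omega'$ has the form \eqref{coordinates}.

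Replace $u_{24},u_{14},u_{25},u_{15}$ by the four entries of $\Omega'$, and replace $u_{35}$ by $u_{35}+z$, so that $\psi$ becomes $\psi+z$. We still have $E_{13}=E_{35}=0$, and the left-hand side of \eqref{block} is now zero. Thus all the $E_{ij}$ are zero, and the Massey product vanishes.
\end{proof}

\section{An example}\label{sec-example}

We show that $\on{Ker}(\chi_1-\chi_3)$ cannot be omitted from the list in Remark \ref{four-subgroups}. Let $\Gamma=\ang{x,y: x^2y=yx^2}$, let $G$ be its pro-$2$ completion, and let $\theta$ be trivial. Define $(\chi_1,\chi_2,\chi_3)\colon G\to\F_2^3$ by $x\mapsto(1,1,1)$ and $y\mapsto(1,0,0)$. Merkurjev and Scavia check that $\ang{\chi_1,\chi_2,\chi_3}$ is defined and does not vanish \cite[proof of Proposition 8.1(3)]{MS}.

Let $\chi$ be $\chi_1$ or $\chi_3$, and let $K$ be its kernel in $\Gamma$. The element $x^2$ is central of infinite order, and $\Gamma/\ang{x^2}\simeq(\Z/2\Z)*\Z$. Since $\chi(x)=1$, the subgroup $K/\ang{x^2}$ meets every conjugate of $\Z/2\Z$ trivially, so it is free by Kurosh's subgroup theorem. Thus $K$ is the product of $\Z$ and a free group. The abelianizations of $\Gamma$ and $K$ are therefore free, and all their homomorphisms to $\F_2$ lift to $\Z/4\Z$. The kernel of $\chi$ in $G$ is the pro-$2$ completion of $K$. Hence \eqref{reduction} is surjective for $m=2$ and $H=G$, $\on{Ker}\chi_1$, $\on{Ker}\chi_3$, although the conclusion of Theorem \ref{triple} fails.

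\begin{thebibliography}{99}

\bibitem{DCF}
C.~De Clercq and M.~Florence, \emph{Lifting low-dimensional local systems}, Math. Z. \textbf{300} (2022); arXiv:1812.08068.

\bibitem{EM}
I.~Efrat and E.~Matzri, \emph{Triple Massey products and absolute Galois groups}, J. Eur. Math. Soc. \textbf{19} (2017), 3629--3640.

\bibitem{GMT}
P.~Guillot, J.~Min\'a\v{c} and A.~Topaz, \emph{Four-fold Massey products in Galois cohomology}, with an appendix by O.~Wittenberg, Compos. Math. \textbf{154} (2018), 1921--1959.

\bibitem{HaW}
Y.~Harpaz and O.~Wittenberg, \emph{The Massey vanishing conjecture for number fields}, Duke Math. J. \textbf{172} (2023), 1--41.

\bibitem{HW}
M.~Hopkins and K.~Wickelgren, \emph{Splitting varieties for triple Massey products}, J. Pure Appl. Algebra \textbf{219} (2015), 1304--1319.

\bibitem{LLSWW}
Y.~H.~J.~Lam, Y.~Liu, R.~Sharifi, P.~Wake and J.~Wang, \emph{Generalized Bockstein maps and Massey products}, Forum Math. Sigma \textbf{11} (2023); arXiv:2004.11510.

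\bibitem{Mat}
E.~Matzri, \emph{Triple Massey products in Galois cohomology}, arXiv:1411.4146 (2014).

\bibitem{MSdeg}
A.~Merkurjev and F.~Scavia, \emph{Degenerate fourfold Massey products over arbitrary fields}, J. Eur. Math. Soc. \textbf{28} (2026), 3499--3537.

\bibitem{MS4}
A.~Merkurjev and F.~Scavia, \emph{The Massey Vanishing Conjecture for fourfold Massey products modulo $2$}, arXiv:2301.09290 (2023).

\bibitem{MS}
A.~Merkurjev and F.~Scavia, \emph{On the Massey Vanishing Conjecture and Formal Hilbert 90}, arXiv:2308.13682. Numbering refers to the version of August 2023.

\bibitem{MT16}
J.~Min\'a\v{c} and N.~D.~T\^an, \emph{Triple Massey products vanish over all fields}, J. London Math. Soc. (2) \textbf{94} (2016), 909--932.

\bibitem{MT17}
J.~Min\'a\v{c} and N.~D.~T\^an, \emph{Triple Massey products and Galois theory}, J. Eur. Math. Soc. \textbf{19} (2017), 255--284.

\bibitem{MTT}
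J.~Min\'a\v{c}, N.~D.~T\^an and N.~X.~Tho, \emph{Counterexamples to the Massey Vanishing Conjecture for odd primes}, arXiv:2612.45703 (2026).

\end{thebibliography}

\end{document}
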